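\documentclass[a4paper,12pt]{article}
\usepackage{mathrsfs,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand\unit{\mathbf{1}}
\newcommand\E{\mathcal{E}}
\newcommand\F{\mathcal{F}}
\newcommand\G{\mathcal{G}}
\newcommand\HH{\mathcal{H}}
\newcommand\K{\mathcal{K}}
\newcommand\N{\mathcal{N}}
\newcommand\D{\mathcal{D}}
\newcommand\B{\mathcal{B}}
\newcommand\M{\mathcal{M}}
\newcommand\U{\mathcal{U}}
\newcommand\OO{\mathfrak{O}}
\newcommand\RR{\mathfrak{R}}
\newcommand\ZZ{\mathfrak{Z}}
\newcommand\II{\mathscr{I}}
\newcommand\PP{\mathrm{P}}
\newcommand\pr{\mathrm{Pr}}
\newcommand\Prob{\mathbb{P}}
\newcommand\Utimes{\otimes_{\U}}
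\newcommand\uvtimes{\,{}_u{\otimes}_v\,}
\newcommand\set[1]{\{#1\}}

\begin{document}
\title{\Large\bfseries The Spatial Product is Minimal --- Subsystems of the Tensor Product of Arveson Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe all subsystems of the tensor product of two arbitrary spatial Arveson systems. The spatial product turns out to be the least subsystem which has full marginals and contains all units. Every subsystem is assembled from its two marginals, its type I part, and a system lying between the spatial and the tensor product of the marginals. Such intermediate systems commute with all other subsystems and form a distributive lattice. An algebraic lattice arises in this way if and only if it is distributive and has countably many compact elements. Finally, the nonzero subsystems of any finite tensor product of Arveson systems of Bessel zeros are classified by simplicial complexes.
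\end{abstract}

\section{Introduction}

By the work of \textsc{Arveson} \cite{Arv89,Arv03}, the study of $E_0$-semigroups on $\B(H)$ up to cocycle conjugacy amounts to the study of measurable families of Hilbert spaces with an associative product $\E_s\otimes\E_t=\E_{s+t}$. Two such \emph{Arveson systems} $\E,\F$ with normalised units $u,v$ can be multiplied in two ways. Besides the fibrewise tensor product there is the \emph{spatial product} of \textsc{Skeide} \cite{Ske06}, the subsystem
\[
\E\uvtimes\F=(\E\otimes v)\vee(u\otimes\F)\subseteq\E\otimes\F .
\]
\textsc{Powers} \cite{Pow04} found that the two products may differ.

The position of the smaller product inside the larger one was determined by \textsc{Liebscher} \cite[Proposition 5.2]{Lie14}. Every subsystem $\G$ comes with a random closed set $Z^\G$, and the random set of the spatial product is the intersection $Z^u\cap Z^v$ of two independent sets. It follows that the spatial product is the same for all $u$ and $v$ \cite[Theorem 6.1]{Lie14}, although automorphisms need not act transitively on units \cite{Tsi08}. One therefore writes $\E\Utimes\F$. Other proofs of this independence are in \cite{BLMS11,BLM18}. \textsc{Mukherjee} \cite{Muk15} extended it to joins $(\E\otimes\F')\vee(\E'\otimes\F)$, which do not change when the subsystems $\E',\F'$ are replaced by their cluster systems.

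All these results concern subsystems which are, by definition, generated by tensor products. Here we deal with an arbitrary subsystem $\G\ne0$ of $\E\otimes\F$. Let $\E',\F'$ be its \emph{marginals}, the smallest subsystems with $\G\subseteq\E'\otimes\F'$, and let the superscript $\U$ denote the subsystem generated by all units. We prove in Theorem \ref{th:sandwich} that always
\begin{equation}\label{eq:sandwich}
\E'\Utimes\F'\ \subseteq\ \G\vee(\E'\otimes\F')^\U\ \subseteq\ \E'\otimes\F' .
\end{equation}
If one factor has index $0$, the middle term is $\G$ itself. So the spatial product is characterised by a minimality property, and its independence of the reference units is a special case of that property. Theorem \ref{th:all} completes \eqref{eq:sandwich} to a bijective parametrisation of the subsystems through any given unit, with no restriction on the indices. It plays the role which Goursat's lemma has for subgroups of a direct product.

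This directs attention to the systems between $\E\Utimes\F$ and $\E\otimes\F$. We attach to every Arveson system a canonical abelian von Neumann algebra $\ZZ(\E)$ and show that the projections of all intermediate systems lie in $\ZZ(\E)\mathbin{\overline\otimes}\ZZ(\F)$ (Theorem \ref{th:classical}). Thus they are described simultaneously by random closed subsets of $Z^u\cap Z^v$, and they form a distributive lattice. For finite lattices there is no further restriction. More generally, Theorem \ref{th:lattices} determines exactly which algebraic lattices occur. We do not characterise the non-algebraic ones.

The last section treats the systems $\E^d$ which \textsc{Tsirelson} \cite{Tsi00} built from zeros of Bessel processes. The subsystems of $\E^d$, and of $\E^{d_1}\otimes\E^{d_2}$ for $d_1\ne d_2$, were listed in \cite{Lie14}. We allow any finite number of factors and any parameters. This settles the case $d_1=d_2<1$ left open there, corrects the statement made there for $d_1=d_2\ge1$, and yields a spatial product which is different from the tensor product but isomorphic to it.

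\section{Subsystems and their marginals}

We fix the terminology first.

\begin{definition}
An \emph{Arveson system} is a measurable family $\E=(\E_t)_{t>0}$ of separable Hilbert spaces with measurable, associative unitary identifications $\E_s\otimes\E_t=\E_{s+t}$. A \emph{subsystem} is a family of closed subspaces $\G_t\subseteq\E_t$ with $\G_s\otimes\G_t=\G_{s+t}$. A \emph{unit} is a nonzero measurable section with $u_s\otimes u_t=u_{s+t}$, and $\E$ is \emph{spatial} if it has a unit.
\end{definition}

Fibres of dimension $0$ and $1$ are allowed. The letters $u,v$ stand for normalised units and also for the subsystems they span. Subsystems are automatically measurable \cite[Section 1]{BLM18}. They form a complete lattice. The meet is the fibrewise intersection, and the join is spanned by finite products of vectors from the given systems. Because $\G_1=\G_t\otimes\G_{1-t}$, an inclusion $\G_1\subseteq\K_1$ already gives $\G\subseteq\K$. Two subsystems \emph{commute} if the orthogonal projections $\pr_{\G_t}$ and $\pr_{\K_t}$ commute for all $t$.

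The \emph{type I part} $\E^\U$ is the join of all units of $\E$. The projections $\pr_{\G_t}$ send a unit of $\E$ to a unit of $\G$ or to zero. Hence every subsystem $\G$ commutes with $\E^\U$, and
\begin{equation}\label{eq:typeI}
\G^\U_t=\G_t\cap\E^\U_t=\pr_{\E^\U_t}\G_t .
\end{equation}

We use the following standard facts \cite{Arv03,Bha01}. Every unit of $\E\otimes\F$ is a tensor product of units, so $(\E\otimes\F)^\U=\E^\U\otimes\F^\U$. Given $u$, one can identify $\E^\U_t$ with the symmetric Fock space $\Gamma(L^2([0,t],K_\E))$ so that $u$ is the vacuum; $\dim K_\E$ is the \emph{index} of $\E$. The subsystems between $u$ and $\E^\U$ are precisely the systems $\Gamma(L^2([0,t],D))$ for closed subspaces $D\subseteq K_\E$.

For a vector $y$ write $y^*$ for the functional $\langle y,\cdot\rangle$.

\begin{definition}
The \emph{first marginal} of a subsystem $\G\subseteq\E\otimes\F$ is given by
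\[
\E'_t=\overline{\mathrm{span}}\set{(\unit\otimes y^*)x: x\in\G_t,\ y\in\F_t}.
\]
The second marginal $\F'$ is defined symmetrically. We call $\G$ \emph{full} if $\E'=\E$ and $\F'=\F$.
\end{definition}

Product vectors are total in $\G_{s+t}$ and in $\F_{s+t}$, so the marginals are subsystems. For $\G\neq0$ they are the smallest ones with $\G\subseteq\E'\otimes\F'$, and $\G$ is full in $\E'\otimes\F'$.

\section{Subsystems and random sets}

An \emph{interval} is a closed subinterval of $[0,1]$ of positive length. For $I=[s,t]$ and a subsystem $\G\subseteq\E$ put
\[
\B_I=\unit_{\E_s}\otimes\B(\E_{t-s})\otimes\unit_{\E_{1-t}},\qquad
\PP^\G_I=\unit_{\E_s}\otimes\pr_{\G_{t-s}}\otimes\unit_{\E_{1-t}}\in\B_I .
\]
For any family of pairwise commuting subsystems, all these projections lie in one abelian von Neumann algebra. We write this algebra as $L^\infty(\Omega,\Prob)$, with $\Prob$ given by a faithful normal state on $\B(\E_1)$. On a tensor product of systems we take a product state.

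\begin{theorem}[{\cite[Theorems 3.16, 3.22, Propositions 3.18, 3.32, 3.33]{Lie09}}]\label{th:sets}
For each member $\G$ of the family there is an almost surely unique random closed set $Z^\G\subseteq[0,1]$ on $\Omega$ with
\[
\PP^\G_I=1_{\set{Z^\G\cap I=\emptyset}}\qquad\text{for all intervals }I.
\]
\begin{enumerate}
\item If $\G\ne0$, every fixed point lies almost surely outside $Z^\G$. Hence $Z^\G$ is almost surely a Lebesgue null set.
\item Rotations modulo $1$ carry the law of $Z^\G$ to equivalent laws.
\item For every unit $u$, $Z^{\E^\U}$ is the set of limit points of $Z^u$. In particular, $\pr_{\E_1^\U}=1_{\set{Z^u\text{ is finite}}}$.
\end{enumerate}
\end{theorem}

For commuting $\G,\K$ we have almost surely
\begin{equation}\label{eq:lattice}
Z^{\G\wedge\K}=Z^\G\cup Z^\K,\qquad Z^{\G\vee\K}=Z^\G\cap Z^\K .
\end{equation}
The first formula is immediate. The second follows as in \cite[Proposition 5.2]{Lie14}. Indeed, $\PP_I^{\G\vee\K}$ is the indicator of the event that $I$ can be cut into finitely many intervals, each missing $Z^\G$ or $Z^\K$. By compactness this means $Z^\G\cap Z^\K\cap I=\emptyset$. In particular, commuting subsystems obey the distributive laws.

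The general theory below rests on two lemmas.

\begin{lemma}\label{lem:dense}
Let $C\subseteq[0,1]$ be a closed Lebesgue null set, either deterministic or random and independent of $Z^\G$. Then $Z^\G\setminus C$ is almost surely dense in $Z^\G$.
\end{lemma}
\begin{proof}
By Fubini's theorem we may take $C$ deterministic. For $\G=0$ we have $Z^\G=[0,1]$ and the claim is clear. Otherwise $Z^\G$ avoids $0$ and $1$, and we work on the circle. Fix a realisation and a countable dense subset of it. For almost every $h$, the rotation of this subset by $h$ misses $C$. By Fubini's theorem again, there is an $h$ for which $(Z^\G+h)\setminus C$ is almost surely dense in $Z^\G+h$. Now apply Theorem \ref{th:sets}(2).
\end{proof}

In the second lemma the two subsystems need not commute. Counting the points of a random set by sums of local projections goes back to \cite{Tsi00}.

\begin{lemma}\label{lem:finite}
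For any subsystems $\G,\K$ of an Arveson system, $\pr_{\G_1}\K_1$ lies in the range of the projection $1_{\set{Z^\K\text{ is finite}}}$.
\end{lemma}
\begin{proof}
Let $A_t$ be the compression of $\pr_{\K_t}$ to $\G_t$. Then $A_1=A_{1/n}^{\otimes n}$ is the product of the commuting positive contractions $A^{(1)},\dots,A^{(n)}$, where $A^{(i)}$ acts as $A_{1/n}$ in the $i$-th place. The operator
\[
N_n=\sum_{i=1}^n\bigl(\unit-\PP^\K_{[(i-1)/n,\,i/n]}\bigr)
\]
has compression $\sum_i(\unit-A^{(i)})$ to $\G_1$. For numbers $a_i\in(0,1]$ one has $\sum_i(1-a_i)\le-\log\prod_ia_i$. So, if $\xi\in\G_1$ belongs to the spectral subspace of $A_1$ for $[\varepsilon,1]$,
\[
\langle\xi,N_n\xi\rangle\le\|\xi\|^2\log(1/\varepsilon)\qquad\text{for all }n.
\]
As random variables, $\liminf_nN_n\ge\#Z^\K$. By Fatou's lemma, $\xi$ is supported on the event that $Z^\K$ is finite. As $\varepsilon$ varies, such vectors are dense in $\overline{\mathrm{ran}\,A_1}=\overline{\pr_{\G_1}\K_1}$.
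\end{proof}

\begin{proposition}\label{prop:commute}
If $\F$ is spatial, then $\E\otimes\F^\U$ commutes with every subsystem $\G$ of $\E\otimes\F$.
\end{proposition}
\begin{proof}
Let $v$ be a unit of $\F$. The closures of the spaces $\pr_{\G_t}(\E_t\otimes v_t)$ form a subsystem. By Lemma \ref{lem:finite} for $\K=\E\otimes v$ and Theorem \ref{th:sets}(3), it is contained in $\E\otimes\F^\U$. The systems $\E\otimes v$ generate $\E\otimes\F^\U$, and $\pr_{\G_{s+t}}=\pr_{\G_s}\otimes\pr_{\G_t}$. Therefore $\pr_{\G_t}$ leaves $\E_t\otimes\F^\U_t$ invariant.
\end{proof}

\section{Intermediate subsystems are classical}

\begin{definition}
For an Arveson system $\E$ and a closed set $C\subseteq[0,1]$, let $\OO_\E(C)$ be the von Neumann algebra generated by all $\B_I$ with $I\cap C=\emptyset$. Put
\[
\RR(\E)=\bigcap\set{\OO_\E(C): C\text{ closed and Lebesgue null}},
\]
and let $\ZZ(\E)$ be the centre of $\RR(\E)$.
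\end{definition}

No unit enters this definition. Note that intervals with rational endpoints suffice to generate $\OO_\E(C)$.

\begin{lemma}\label{lem:R}
For every subsystem $\G\subseteq\E$, all $\PP^\G_I$ belong to $\RR(\E)$. For every subsystem $\G\subseteq\E\otimes\F$, all $\PP^\G_I$ commute with $\RR(\E)'\otimes\unit$ and $\unit\otimes\RR(\F)'$.
\end{lemma}
\begin{proof}
Let $\G\ne0$ and let $C$ be closed and null. By Lemma \ref{lem:dense} and Theorem \ref{th:sets}(1), $\PP^\G_I$ is the infimum of the $\PP^\G_J$ over rational intervals $J\subseteq I\setminus C$. So it lies in $\OO_\E(C)$, which proves the first claim. For $\G\subseteq\E\otimes\F$ we obtain $\PP_I^\G\in\OO_{\E\otimes\F}(C)$, and this algebra commutes with $\OO_\E(C)'\otimes\unit$. The algebras $\OO_\E(C)'$ generate $\RR(\E)'$. The same argument applies to $\F$.
\end{proof}

\begin{proposition}\label{prop:centre}
Suppose a subsystem $\G\subseteq\E\otimes\F$ contains $\E\otimes\K$ for some nonzero subsystem $\K\subseteq\F$. Then $\PP^\G_I\in\ZZ(\E)\mathbin{\overline\otimes}\B(\F_1)$ for all $I$.
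\end{proposition}
\begin{proof}
In view of Lemma \ref{lem:R}, it remains to show that $\PP^\G_I$ commutes with $\RR(\E)\otimes\unit$. Let $I=[s,t]$. Consider the von Neumann algebra $\mathfrak W$ generated by all $\unit\otimes\PP^\K_J$ together with the operators
\begin{equation}\label{eq:generators}
b\otimes\PP^\K_J,\qquad b\in\B_J\subseteq\B(\E_1),\quad J\text{ rational},\quad s,t\notin J.
\end{equation}
The former commute with $\PP^\G_I$, because nested subsystems commute. In \eqref{eq:generators}, $J$ is disjoint from $I$ or contained in $I$. In the first case commutation with $\PP^\G_I$ is clear. In the second case it holds because $b\otimes\PP^\K_J$ acts on the factor belonging to $J$ and is supported, on both sides, by $\unit\otimes\PP^\K_J\le\PP^\G_J$. Thus $\PP^\G_I\in\mathfrak W'$.

Let $\mu$ be the law of $Z^\K$. We view $\mathfrak W\subseteq\B(\E_1)\mathbin{\overline\otimes}L^\infty(\mu)$ as an algebra of decomposable operators on $L^2(\mu;\E_1)$. It contains the diagonal operators, and \eqref{eq:generators} is the field $Z\mapsto1_{\set{Z\cap J=\emptyset}}\,b$. Countably many $b$ suffice for each $J$. The diagonal operators and countably many decomposable ones generate the direct integral of the algebras generated pointwise \cite[Part II, Chapter 3, Theorem 1]{Dix81}. Therefore
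\[
\mathfrak W=\int^\oplus\OO_\E(Z\cup\set{s,t})\,\mu(\mathrm dZ).
\]
Almost every $Z$ is a null set, so $\mathfrak W\supseteq\RR(\E)\otimes\unit$.
\end{proof}

For spatial $\E,\F$, let $\II(\E,\F)$ be the lattice of all \emph{intermediate} subsystems, that is, those $\N$ with $\E\Utimes\F\subseteq\N\subseteq\E\otimes\F$.

\begin{theorem}\label{th:classical}
Let $\E,\F$ be spatial and $\N\in\II(\E,\F)$. Then
\[
\PP^\N_I\in\ZZ(\E)\mathbin{\overline\otimes}\ZZ(\F)\qquad\text{for all intervals }I,
\]
and $\N$ commutes with every subsystem of $\E\otimes\F$. The random sets of all intermediate subsystems are defined on one probability space and satisfy $Z^\N\subseteq Z^u\cap Z^v$. The lattice $\II(\E,\F)$ is distributive.
\end{theorem}
\begin{proof}
Since $\N$ contains $\E\otimes v$ and $u\otimes\F$, Proposition \ref{prop:centre} applies on both sides. So $\PP^\N_I$ commutes with $\ZZ(\E)'\mathbin{\overline\otimes}\ZZ(\F)'$, which is the first claim. By Lemma \ref{lem:R}, the projections of any subsystem commute with $\ZZ(\E)\otimes\unit$ and $\unit\otimes\ZZ(\F)$, hence with $\PP_I^\N$. The rest follows from Theorem \ref{th:sets} and \eqref{eq:lattice}.
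\end{proof}

\section{The spatial product is minimal}

A single unit of the second factor is enough to compute the first marginal.

\begin{lemma}\label{lem:marginal}
Let $v$ be any unit of $\F$. The first marginal of a subsystem $\G\subseteq\E\otimes\F$ has fibres $\overline{(\unit\otimes v_t^*)\G_t}$.
\end{lemma}
\begin{proof}
These spaces form a subsystem $\K$ of the first marginal. By its definition, every projection $(\unit-\PP^\K_I)\otimes\PP^v_I$ annihilates $\G_1$. The supremum of these projections over rational $I$ is the indicator of $\set{Z^\K\not\subseteq Z^v}$. The set $Z^v$ is null and independent of $Z^\K$. By Lemma \ref{lem:dense}, the event is therefore almost surely $\set{Z^\K\ne\emptyset}$. So $(\unit-\pr_{\K_1})\otimes\unit$ annihilates $\G_1$, that is, $\G\subseteq\K\otimes\F$.
\end{proof}

For one-dimensional $\E$ the lemma says that $(\pr_{\G_t}v_t)_{t>0}$ is a unit whenever $\G\ne0$. This recovers the known fact that nonzero subsystems of spatial systems are spatial.

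\begin{theorem}\label{th:minimal}
Let $\F$ be spatial and $\E$ arbitrary. Suppose that a subsystem $\G\subseteq\E\otimes\F$ has first marginal $\E$ and contains $\K\otimes\F^\U$ for some nonzero subsystem $\K\subseteq\E$. Then
\[
\E\otimes\F^\U\subseteq\G .
\]
\end{theorem}
\begin{proof}
Put $\G'=\G\wedge(\E\otimes\F^\U)$. By Proposition \ref{prop:commute}, $\G'_t=(\unit\otimes\pr_{\F^\U_t})\G_t$. Now $\G'$ is a subsystem of $\E\otimes\F^\U$ containing $\K\otimes\F^\U$. Proposition \ref{prop:centre}, with the factors exchanged, puts its projections into $\B(\E_1)\mathbin{\overline\otimes}\ZZ(\F^\U)$. For any unit $v$ we have $\PP^v_I\in\RR(\F^\U)$ by Lemma \ref{lem:R}. So $\G'$ commutes with $\E\otimes v$, and
\[
(\unit\otimes\pr_{v_t})\G_t=(\unit\otimes\pr_{v_t})\G'_t\subseteq\G'_t .
\]
By Lemma \ref{lem:marginal}, the left side is dense in $\E_t\otimes v_t$. Hence $\G$ contains $\E\otimes v$ for every $v$.
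\end{proof}

\begin{remark}
The subsystem $\G=\E\uvtimes\F$ satisfies the hypotheses on both sides. This special case gives $\E\uvtimes\F=(\E\otimes\F^\U)\vee(\E^\U\otimes\F)$, the independence theorem of \cite{Lie14,BLMS11}.
\end{remark}

\begin{theorem}\label{th:sandwich}
Let $\E,\F$ be spatial Arveson systems.
\begin{enumerate}
\item $\E\Utimes\F$ is the least full subsystem of $\E\otimes\F$ which contains all units.
\item If $\G\ne0$ is any subsystem of $\E\otimes\F$, with marginals $\E',\F'$, then
\[
\G\vee(\E'\otimes\F')^\U\in\II(\E',\F').
\]
\item $\G$ itself belongs to $\II(\E',\F')$ if and only if $\G^\U$ is the tensor product of a subsystem of $\E$ and a subsystem of $\F$. This always holds if $\E$ or $\F$ has index $0$.
\end{enumerate}
\end{theorem}
\begin{proof}
1. The spatial product is full and contains $\E^\U\otimes\F^\U$. By Theorem \ref{th:minimal}, every subsystem with these properties contains $\E\otimes\F^\U$ and $\E^\U\otimes\F$.

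2. The marginals are nonzero, hence spatial. Apply part 1 to them.

3. By \eqref{eq:typeI},
\[
(\unit\otimes v_t^*)\G^\U_t=\pr_{\E^\U_t}(\unit\otimes v_t^*)\G_t .
\]
By Lemma \ref{lem:marginal} and \eqref{eq:typeI}, the first marginal of $\G^\U$ is therefore $(\E')^\U$. Likewise the second is $(\F')^\U$. So $\G^\U$ is a tensor product exactly if it equals $(\E'\otimes\F')^\U$. By part 2 this is equivalent to $\G\in\II(\E',\F')$. If $\F$ has index $0$, then $\G^\U\subseteq\E\otimes v$ is a tensor product, and similarly for $\E$.
\end{proof}

In particular, the coincidence of the two products has a meaning for all subsystems at once.

\begin{corollary}
For spatial $\E,\F$ the following are equivalent.
\begin{enumerate}
\item Every subsystem of $\E\otimes\F$ has the form $\E'\otimes\F'$ with subsystems $\E'\subseteq\E$, $\F'\subseteq\F$.
\item $\E\Utimes\F=\E\otimes\F$, and $\E$ or $\F$ has index $0$.
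\end{enumerate}
\end{corollary}
\begin{proof}
Assume 1. The spatial product is full, so it equals $\E\otimes\F$. If both indices were positive, a line in $K_\E\oplus K_\F$ lying in neither summand would give a Fock subsystem which is no tensor product.

Assume 2. For nonzero $\E',\F'$ choose $u$ in $\E'$ and $v$ in $\F'$. The systems $\E'\otimes\F'$, $\E\otimes v$ and $u\otimes\F$ commute, so distributivity gives
\[
\E'\Utimes\F'=(\E'\otimes\F')\wedge(\E\Utimes\F)=\E'\otimes\F'.
\]
Now use Theorem \ref{th:sandwich}(3).
\end{proof}

\section{All subsystems of $\E\otimes\F$}

It remains to account for type I parts which are not tensor products. Every nonzero subsystem contains a unit $u\otimes v$ and is full in the product of its marginals. So it suffices to fix $u,v$ and to describe the full subsystems of $\HH=\E\otimes\F$ containing $u\otimes v$. We identify $\HH^\U$ with the Fock system over $K_\E\oplus K_\F$, with vacuum $u\otimes v$.

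For a positive contraction $b$ on $K_\E$, let $\Gamma_t(b)$ be its second quantisation on $\E^\U_t$. Extend it by the identity on the orthogonal complement to an operator $S^\E_t(b)$ on $\E_t$. The positive contraction $S^\E_t(b)\otimes S^\E_t(b)$ acts as $\Gamma_{2t}(b)$ on $\E^\U_{2t}$, so it is dominated by $S^\E_{2t}(b)$. Hence there is a decreasing strong limit
\[
T^\E(b)=\lim_{n\to\infty}S^\E_{2^{-n}}(b)^{\otimes2^n}\in\B(\E_1).
\]

\begin{definition}
Let $D\subseteq K_\E\oplus K_\F$ be a closed subspace with projection $p$, and let $p_1,p_2$ be the compressions of $p$ to $K_\E$ and $K_\F$. We call $D$ \emph{admissible} if $T^\E(p_1)$ and $T^\F(p_2)$ are injective.
\end{definition}

Each of these two conditions is tested in one factor only. For systems of type I they just say that $D$ projects densely into both summands.

\begin{theorem}\label{th:all}
For a full subsystem $\G\subseteq\HH$ containing $u\otimes v$, let $D_\G$ be the subspace over which $\G^\U$ is the Fock system. Then
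\[
\G\longmapsto(\G\vee\HH^\U,\ D_\G)
\]
is an order isomorphism from the set of these subsystems onto
\[
\II(\E,\F)\times\set{D: D\text{ admissible}}.
\]
The inverse sends $(\N,D)$ to the subsystem $\G$ with $\pr_{\G_1}=\pr_{\N_1}T^\HH(p)$.
\end{theorem}
\begin{proof}
Let $D$ be any closed subspace and $\D\subseteq\HH^\U$ its Fock system. Write $Z^\U=Z^{\HH^\U}\subseteq Z^\D$ and $R=Z^\D\setminus Z^\U$. The projections
\[
1_{\set{R\cap I=\emptyset}}=\bigwedge_{J\subseteq I}\bigl(\unit-\PP^{\HH^\U}_J+\PP^\D_J\bigr)
\]
are multiplicative over adjacent intervals, as the left side shows. By the right side, they lie in $\B_I$ and come from a projection depending only on the length of $I$. So they define a subsystem $\HH[D]$, which increases with $D$. Using dyadic intervals $J$ we find $\pr_{\HH[D]_1}=T^\HH(p)$.

The compression of $S^\HH_t(p)$ to $\E_t\otimes v_t$ is $S^\E_t(p_1)$. Hence the compression of $\pr_{\HH[D]_1}$ to $\E_1\otimes v_1$ is $T^\E(p_1)$. By Lemma \ref{lem:marginal}, the first marginal of $\HH[D]$ has the fibre $\overline{\mathrm{ran}\,T^\E(p_1)}$ at time $1$. The same holds for $\F$. Thus $D$ is admissible if and only if $\HH[D]$ is full.

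Now let $\G$ be as in the theorem, $D=D_\G$ and $\N=\G\vee\HH^\U$. By Theorem \ref{th:sandwich}, $\N\in\II(\E,\F)$. From \eqref{eq:typeI} and \eqref{eq:lattice} we get $R=Z^\G\setminus Z^\U$ and $Z^\N=Z^\G\cap Z^\U$. Therefore
\begin{equation}\label{eq:inverse}
\G=\N\wedge\HH[D].
\end{equation}
In particular $\HH[D]$ is full. So our map takes values in the stated set, and by \eqref{eq:inverse} it is an order embedding.

For surjectivity, let $D$ be admissible. We claim that $R$ is almost surely finite. Adding to $\unit-p$ its conjugate by $\unit\oplus(-\unit)$ shows
\[
\unit-p\le2\bigl((\unit-p_1)\oplus(\unit-p_2)\bigr).
\]
Let $\mathrm d\Gamma_t$ denote additive second quantisation. As quadratic forms on $\HH_t^\U$,
\[
\unit-\Gamma_t(p)\le\mathrm d\Gamma_t(\unit-p)
\le2\,\mathrm d\Gamma_t\bigl(\unit-(p_1\oplus p_2)\bigr)
\le-2\log\bigl(\Gamma_t(p_1)\otimes\Gamma_t(p_2)\bigr).
\]
Consequently, on all of $\HH_t$,
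\[
\pr_{\HH^\U_t}-\pr_{\D_t}\le-2\log\bigl(S^\E_t(p_1)\otimes S^\F_t(p_2)\bigr).
\]
Let $N_n$ count the dyadic intervals of length $2^{-n}$ which meet $Z^\D$ and miss $Z^\U$. Summing the last inequality over all intervals of this generation, and using operator monotonicity of the logarithm, we obtain
\[
N_n\le-2\log\bigl(T^\E(p_1)\otimes T^\F(p_2)\bigr).
\]
By admissibility the right side is finite on a dense subspace. Since $\liminf_n N_n\ge\#R$, Fatou's lemma proves the claim. It follows that $Z^{\HH[D]}=R$.

Given $\N\in\II(\E,\F)$, define $\G$ by \eqref{eq:inverse}. All systems involved commute, since $\D\subseteq\HH^\U\subseteq\N$. We have $Z^\G=Z^\N\cup R$ with $Z^\N\subseteq Z^\U$ and $R\cap Z^\U=\emptyset$. So \eqref{eq:lattice} gives $\G\vee\HH^\U=\N$ and $\G^\U=\D$.

Finally, let $\E',\F'$ be the marginals of $\G$. The operator $\Gamma_1(p_1)$ is a restriction of $T^\E(p_1)$, hence injective. So the first marginal of $\D$ is $\E^\U$, and likewise the second is $\F^\U$. Thus $\E'\otimes\F'$ contains $\G\vee\HH^\U=\N$. As $\N$ is full, so is $\G$.
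\end{proof}

\section{From lattices to measure types}

We now ask which lattices appear as $\II(\E,\F)$. The examples come from the construction of \cite{Tsi00} and \cite[Proposition 4.3]{Lie09}, which we recall.

A \emph{stationary factorising measure type} $\M$ consists of equivalence classes $\M_t$ of probability measures on the closed subsets of $[0,t]$, such that cutting at $s$ and shifting identifies $\M_{s+t}$ with $\M_s\otimes\M_t$. We assume that $\emptyset$ has positive mass. The spaces $\E^\M_t=L^2(\M_t)$ form an Arveson system with a unit $u$ supported on $\set\emptyset$. Its random set $Z^u$ is the given one, so the projections $\PP^u_I$ generate the maximal abelian algebra $L^\infty(\M_1)$. If the set has almost surely no isolated points and is not almost surely empty, $\E^\M$ is of type $\mathrm{II}_0$, that is, its type I part is $u\neq\E^\M$.

Given finitely many such measure types, a \emph{multiplicative event} is a family of Borel sets $A_t$ of tuples of closed subsets of $[0,t]$ with the following property. For all $s,t$ and almost every tuple, the tuple lies in $A_{s+t}$ if and only if its two parts lie in $A_s$ and $A_t$. Multiplicative events, modulo null sets, are the same as subsystems of the tensor product whose projections are multiplication operators.

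\begin{corollary}\label{cor:events}
The members of $\II(\E^\M,\E^{\M'})$ are exactly the multiplicative events which contain $\set{Z_1\cap Z_2=\emptyset}$.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:R}, $\ZZ(\E^\M)$ commutes with the maximal abelian algebra $L^\infty(\M_1)$, so it is contained in it. The same holds for $\M'$. Apply Theorem \ref{th:classical} and \eqref{eq:lattice}.
\end{proof}

An element of a complete lattice is \emph{compact} if, whenever it lies below a join, it lies below a finite subjoin. The lattice is \emph{algebraic} if every element is a join of compact ones.

\begin{theorem}\label{th:lattices}
For an algebraic lattice $L$ the following are equivalent.
\begin{enumerate}
\item $L\cong\II(\E,\F)$ for some spatial Arveson systems $\E,\F$.
\item $L$ is distributive and has at most countably many compact elements.
\item $L\cong\II(\E^\M,\E^{\M'})$ for two systems $\E^\M,\E^{\M'}$ of type $\mathrm{II}_0$.
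\end{enumerate}
In particular, a finite lattice occurs if and only if it is distributive.
\end{theorem}

For the proof we encode $L$ combinatorially. A \emph{diagram} is a sequence of disjoint finite nonempty sets $V_1,V_2,\dots$ in which every $a\in V_k$ has a nonempty set of \emph{successors} in $V_{k+1}$. An \emph{ideal} is a set $H$ of vertices such that $a\in H$ if and only if all successors of $a$ are in $H$. The next lemma is the Bratteli diagram form of a theorem of \textsc{Bergman}, see \cite{GW01}. We include a proof for convenience.

\begin{lemma}\label{lem:diagram}
If $L\ne\set0$ is algebraic and satisfies condition 2, it is isomorphic to the lattice of ideals of a diagram.
\end{lemma}
\begin{proof}
List the nonzero compact elements as $e_1,e_2,\dots$, with repetitions allowed. Given $V_1,\dots,V_{k-1}$, let $F_k$ consist of their members and of $e_1,\dots,e_k$. We choose a finite set $V_k$ of nonzero compact elements with two properties. Each member of $F_k$ is a join of members of $V_k$. And if $s\in V_k$ satisfies $s\le f_1\vee\dots\vee f_j$ with $f_i\in F_k$, then $s\le f_i$ for some $i$.

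To find $V_k$, start from $F_k$. If $s$ violates the second property, distributivity and compactness give $s=\bigvee_i s_i$ with compact $s_i\le f_i$. Replace $s$ by the nonzero $s_i$. Each of them lies below more members of $F_k$ than $s$ does, so the procedure stops.

Regard the $V_k$ as disjoint, and let the successors of $a\in V_k$ be the $s\in V_{k+1}$ with $s\le a$. By induction on $l>k$, the iterated successors of $a$ in $V_l$ are exactly the $s\in V_l$ below $a$, and their join is $a$. For $x\in L$, the set $H_x=\set{a:a\le x}$ is an ideal with join $x$. Conversely, let $H$ be an ideal and $x=\bigvee H$. A vertex $a\le x$ lies below a finite join of vertices $h_i\in H$. For large $l$, each iterated successor of $a$ in $V_l$ lies below some $h_i$, hence in $H$. So $a\in H$, and $H=H_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lattices}]
Trivially 3 implies 1. Assume 1. Distributivity was shown in Theorem \ref{th:classical}. By the same theorem,
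\[
\rho(\G,\K)=\|\pr_{\G_1}-\pr_{\K_1}\|_{L^1(\Prob)}
\]
is a separable metric on $\II(\E,\F)$. For compact $\G$ there is $\delta(\G)>0$ such that $\rho(\G,\K)<\delta(\G)$ implies $\G\subseteq\K$. Otherwise we could pick $\K^j\not\supseteq\G$ with $\rho(\G,\K^j)<2^{-j}$. The Borel--Cantelli lemma would give $\G\subseteq\bigvee_n\bigwedge_{j\ge n}\K^j$, and compactness would give $\G\subseteq\K^n$ for some $n$. Now distinct compact elements with $\delta\ge1/k$ have distance at least $1/k$. So there are only countably many, and 2 holds.

Assume 2. If $L=\set0$, take two copies of the Brownian zero set, which almost surely do not meet (see Section \ref{sec:bessel}). Otherwise fix a diagram from Lemma \ref{lem:diagram}. We build two random Cantor sets living on alternate scales. This is a randomised form of the classical way of writing an interval as a sum of two null sets by splitting the digits.

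\smallskip
\emph{Step 1: blocks.} Put $\Lambda_{2k-1}=V_k$. For even $n$ let $\Lambda_n$ consist of one dummy label, whose only successor is the dummy label in $\Lambda_{n+2}$. Choose integers $m_n\geq1$, with $m_n=1$ for even $n$, and for each $a\in\Lambda_n$ an $m_n$-periodic sequence $c_a(0),c_a(1),\dots$ whose values are exactly the successors of $a$. Number the labels of $\Lambda_n$ by $\ell(a)\in\set{0,\dots,\#\Lambda_n-1}$. Then choose $r_1,r_2,\ldots>0$ successively, with integer ratios $r_n/r_{n+1}\ge2$, such that
\begin{equation}\label{eq:scales}
s_n=\frac{r_{n+1}}{m_n},\quad w_n=5\,\#\Lambda_n\,r_{n+2}
\quad\text{satisfy}\quad
\varepsilon_n:=\frac{w_n}{s_n}\le2^{-n}\prod_{i\le n}(m_i+1)^{-1}.
\end{equation}

A \emph{block} of level $n$ with label $a\in\Lambda_n$ and position $x$ has the \emph{frame} $[x,x+r_n]$ and the \emph{slots} $[x+js_n,x+js_n+w_n]$, $0\le j<r_n/s_n$. Its $j$-th \emph{sub-block} is a block of level $n+2$ with label $c_a(j)$ and position
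\[
x+js_n+\xi_j+5\,\ell(a)\,r_{n+2}\,1_{\set{j=0}} .
\]
The \emph{displacement} $\xi_j$ is uniform on $(0,r_{n+2})$, and all displacements in this recursive definition are independent. The frame of the $j$-th sub-block lies in the $j$-th slot.

The \emph{set} of a block is the intersection, over all generations of iterated sub-blocks, of the union of their frames. It is a perfect null set in the interior of the frame. Distinct sub-blocks are more than $r_{n+2}$ apart. The diameter of the set is within $2r_{n+2}$ of $r_n-s_n-5\ell(a)r_{n+2}$, so it determines the label.

\smallskip
\emph{Step 2: the measure types.} A \emph{configuration} of level $n$ is a finite, possibly empty, family of blocks of level $n$ with fixed labels and disjoint frames. We require that the vector of positions has an absolutely continuous law and is independent of the displacements. The set of the configuration is the union of the sets of its blocks. Thanks to the displacements, the sub-blocks form a configuration of level $n+2$ with the same set.

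Call a Borel family of compact subsets of $\mathbb R$ negligible if it has probability $0$ for every configuration of odd level. These are the null sets of a single countable mixture of configurations, with position densities positive wherever the frames are disjoint. So they define a translation invariant measure type $\M$. Even levels define $\M'$ in the same way.

These types factorise at every $t\in\mathbb R$. Indeed, the set of a configuration almost surely misses $t$, so for large $n$ no frame of level $n$ contains $t$. Condition on this event and on which blocks lie to the left of $t$. Then the joint law of the left and right parts is absolutely continuous with respect to that of two independent configurations. Conversely, suppose the sets of two independent configurations lie to the left and to the right of $t$. Then so do their frames of a large common level, and conditionally on this event their blocks together form a configuration. Restricting to subsets of $[0,t]$, we obtain stationary factorising measure types and systems $\E^\M,\E^{\M'}$ of type $\mathrm{II}_0$.

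For large $n$, distinct blocks of level $n$ are more than $r_n$ apart. Hence the set of a configuration determines, in a Borel way, the sets and labels of its blocks of all sufficiently large levels.

\smallskip
\emph{Step 3: how the two sets meet.} A \emph{double configuration} consists of two configurations of consecutive levels whose positions are jointly absolutely continuous, all displacements being independent of each other and of the positions. Let $Z_1$ be the set of the odd one and $Z_2$ that of the even one. An event is null for $\M\otimes\M'$ exactly if it is null for all double configurations. Fix one, and let $\Sigma_n$ be generated by the positions of all its blocks of level at most $n$.

A \emph{contact} of order $n$ is a pair $(B,B')$ of blocks of levels $n$ and $n+1$ whose frames meet. Its \emph{label} is that of its member of odd level. If the positions are $x,x'$, its \emph{phase} is $x'-x$ modulo $r_{n+1}$. Its \emph{children} are the contacts $(B',B'')$ with $B''$ a sub-block of $B$. Every contact of order $n+1$ is a child of exactly one contact of order $n$. We call a contact
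\begin{itemize}
\item \emph{nested} if the frame of $B'$ lies in that of $B$;
\item \emph{regular} if $x'-x$ modulo $s_n$ lies in $(w_n,s_n)$;
\item \emph{clean} if it and all its descendants are nested and regular.
\end{itemize}
For a regular contact, the endpoints of the frame of $B'$ lie in no slot of $B$, so all children are nested. If the contact is also nested, this frame contains exactly $m_n$ consecutive slots, and slot $0$ is not among them. There are then $m_n$ children. For odd $n$ their labels are $c_a(0),\dots,c_a(m_n-1)$, where $a$ is the label of the contact. For even $n$ the single child keeps the label.

A contact of order $n$ involves at most $m_n+1$ slots, and these are known from $\Sigma_{n+1}$. For the sub-blocks $B''$ in these slots, $x''-x'$ is uniform modulo $r_{n+2}$ given $\Sigma_{n+1}$. So the expected number of irregular contacts of order $n+1$ is at most a constant times $\varepsilon_{n+1}\prod_{i\le n}(m_i+1)$. This is summable by \eqref{eq:scales}. Hence the events
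\[
C_n=\set{\text{all contacts of order $n$ are clean}}
\]
increase to an event of probability one.

The frames of the smaller members of the contacts of order $n$ cover $Z_1\cap Z_2$. Conversely, the sets of the two members of a clean contact meet, since any line of descendants gives a decreasing sequence of frames.

By the \emph{model} of order $n$ and label $a$ we mean the double configuration consisting of one contact with this order and label, where $x$ is uniform on $(0,1)$ and $x'-x$ is independent of $x$ and uniform on $(0,r_{n+1})$. This contact is nested with uniform phase, and
\[
\Prob(C_n)=\prod_{k\ge n}(1-\varepsilon_k)^{m_n\cdots m_{k-1}}>0 .
\]

\smallskip
\emph{Step 4: ideals give subsystems.} For an ideal $H$, put $\chi_H(Z_1,Z_2)=1$ if, for all large odd $n$, every block of level $n$ whose set meets $Z_2$ has its label in $H$. Otherwise put $\chi_H=0$. By Step 2 this is a function of $(Z_1,Z_2)$. It is translation invariant, it is multiplicative under cutting at a point outside $Z_1\cup Z_2$, and it equals $1$ if $Z_1\cap Z_2=\emptyset$. So it defines an intermediate subsystem.

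By Step 3 and the ideal property, we have on $C_n$, for odd $n$,
\begin{equation}\label{eq:chiH}
\chi_H=1\iff\text{all contacts of order $n$ have labels in $H$}.
\end{equation}
Applied to the models, this shows that $\chi_H\le\chi_{H'}$ almost everywhere if and only if $H\subseteq H'$.

\smallskip
\emph{Step 5: there are no others.} By Corollary \ref{cor:events}, an intermediate subsystem is a multiplicative event containing $\set{Z_1\cap Z_2=\emptyset}$. Its indicators on different intervals are consistent almost everywhere. They define a $\set{0,1}$-valued function $\chi$ on pairs of compact sets which is almost everywhere invariant under each translation. We redefine $\chi(Z_1,Z_2)$ to be $1$ exactly if $\chi(Z_1+h,Z_2+h)=1$ for almost all $h$. By Fubini's theorem this changes $\chi$ on a null set only, and makes it strictly translation invariant.

The \emph{cell} of a nested regular contact $(B,B')$ is the restriction of $(Z_1,Z_2)$ to the frame of $B'$, shifted by $-x'$. The endpoints of this frame lie outside $Z_1\cup Z_2$, so the restriction can be obtained by cutting at rational points. Hence, almost surely on $C_n$,
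\begin{equation}\label{eq:cells}
\chi(Z_1,Z_2)=\prod_{\pi\text{ contact of order }n}\chi(\text{cell of }\pi).
\end{equation}
Whether a nested contact $(B,B')$ of given order is clean, and if so its cell, is determined by the following data: the label, the phase, the displacements within $B'$, and the displacements of and within the $m_n$ sub-blocks of $B$ in the frame of $B'$. Here we use that $c_a$ is periodic and that slot $0$ is not involved. Distinct nested regular contacts of the same order use disjoint families of displacements.

Let $q_n(a)=\Prob(\chi=1\mid C_n)$ in the model of order $n$ and label $a$. In an arbitrary double configuration, let $\Pi_n$ be the product of the numbers $q_n(\text{label of }\pi)$ over all contacts $\pi$ of order $n$. We claim that
\begin{equation}\label{eq:martingale}
\Prob(\set{\chi=1}\cap C_n\mid\Sigma_{n+1})=\Pi_{n+1}\,\Prob(C_n\mid\Sigma_{n+1}).
\end{equation}
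Both sides vanish unless all contacts of order $n$ are nested and regular, which is an event in $\Sigma_{n+1}$. On that event, given $\Sigma_{n+1}$, the children are nested, their labels are known, and their phases are independent and uniform. By the previous paragraph, conditionally on all of them being clean, their cells are independent and distributed as in the models. Now \eqref{eq:cells} for order $n+1$ gives \eqref{eq:martingale}.

Taking expectations in \eqref{eq:martingale} for a model, we get
\begin{equation}\label{eq:recursion}
q_n(a)=\prod_{j=0}^{m_n-1}q_{n+1}(c_a(j))\quad(n\text{ odd}),\qquad
q_n(a)=q_{n+1}(a)\quad(n\text{ even}).
\end{equation}
So $\Pi_k=\Pi_n$ on $C_n$ for all $k\ge n$. On the other hand, the $\Sigma_k$ increase to the whole $\sigma$-field and the $C_k$ increase to a sure event. By martingale convergence, \eqref{eq:martingale} gives $\Pi_k\to\chi$ almost surely. Therefore $\chi=\Pi_n$ almost surely on $C_n$.

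In a model this says $q_n(a)\in\set{0,1}$. By \eqref{eq:recursion}, the set $H$ of all $a\in\Lambda_n$, $n$ odd, with $q_n(a)=1$ is an ideal. By \eqref{eq:chiH}, $\chi=\chi_H$ almost everywhere. Thus $\II(\E^\M,\E^{\M'})\cong L$.
\end{proof}

\begin{remark}
With one label per level and all $m_n=1$, the construction gives two independent stationary factorising perfect sets whose intersection is almost surely finite, and nonempty with positive probability.
\end{remark}

\section{Finite products of systems of Bessel zeros}\label{sec:bessel}

For $0<d<2$, the zero set of a Bessel process of dimension $d$, reflected at $0$ and started at a positive point, has a stationary factorising measure type which does not depend on the starting point. Its Arveson system $\E^d$ is of type $\mathrm{II}_0$ \cite{Tsi00}.

Fix $d_1,\dots,d_n\in(0,2)$. Let $X=(X^1,\dots,X^n)$ consist of independent Bessel processes of these dimensions, with law $\Prob_x$ when started at $x$, and let $Y_i$ be the zero set of $X^i$. For nonempty $S\subseteq\set{1,\dots,n}$ put $Y_S=\bigcap_{i\in S}Y_i$, and put $Y=Y_{\set{1,\dots,n}}$. By additivity of squared Bessel processes \cite{SW73}, used in the same way in \cite[Theorem 9.1]{Lie14}, $Y_S$ is the zero set of a Bessel process of dimension $\sum_{i\in S}d_i$. So it meets a given interval with positive probability exactly if $S$ belongs to
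\[
\Delta_{\max}=\Bigl\{S\subseteq\set{1,\dots,n}:\sum_{i\in S}d_i<2\Bigr\}.
\]
A \emph{subcomplex} is a family $\Delta\subseteq\Delta_{\max}$ which contains $\emptyset$ and is closed under passing to subsets.

\begin{theorem}\label{th:bessel}
The lattice of nonzero subsystems of $\E^{d_1}\otimes\dots\otimes\E^{d_n}$ is isomorphic to the lattice of subcomplexes of $\Delta_{\max}$. The subsystem $\G^\Delta$ belonging to $\Delta$ is the multiplicative event
\[
\set{Y_S=\emptyset\text{ for all }S\notin\Delta}.
\]
\end{theorem}

The probabilistic input is a zero--one law. For the facts on Bessel processes and Brownian filtrations used in its proof, see \cite[Chapters V and XI]{RY99}.

\begin{lemma}\label{lem:01}
A multiplicative event which contains $\set{Y=\emptyset}$ is, up to null sets, either equal to $\set{Y=\emptyset}$ or sure.
\end{lemma}
\begin{proof}
Let $A_{r,t}$ be the event that the zero sets, restricted to $[r,t]$ and shifted by $-r$, belong to $A_{t-r}$. For $r<s<t$ we have almost surely
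\[
A_{r,t}=A_{r,s}\cap A_{s,t}\supseteq\set{Y\cap[r,t]=\emptyset}.
\]
This holds under $\Prob_x$ for $x\in(0,\infty)^n$. It also holds under $\Prob_0$ if $r>0$, since $X_r\in(0,\infty)^n$ almost surely. Put
\[
g(t)=\inf_{0<r<t}\Prob_0(A_{r,t})=\lim_{r\downarrow0}\Prob_0(A_{r,t}),\qquad\tau=\inf Y.
\]
From now on $x\in(0,\infty)^n$.

Suppose $g$ vanishes identically. On $A_{0,t}\cap\set{\tau<t}$, almost surely $A_{q,t}$ occurs for all rational $q\in(\tau,t)$. By the strong Markov property, the latter has conditional probability $g(t-\tau)=0$ given $\tau$. So $A_{0,t}=\set{Y\cap[0,t]=\emptyset}$ almost surely under $\Prob_x$.

Suppose instead that $c=g(t)>0$ for some $t$. We first show
\begin{equation}\label{eq:lower}
\Prob_x(A_{0,s})\ge c\qquad(0<s\le t,\ x\in(0,\infty)^n).
\end{equation}
Start a second process $\tilde X$ at $0$. Let $\tilde X^i$ run independently until it meets $X^i$, and follow $X^i$ afterwards. Then $\tilde X$ has law $\Prob_0$. An independent copy is almost surely positive at the first zero of $X^i$, so by continuity the meeting happens strictly before that zero. Thus $\tilde X=X$ from some time $\sigma<\tau$ on.

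With probability $g(s)\ge c$, the process $\tilde X$ satisfies $A_{q,s}$ for all rational $q\in(0,s)$. On this event $X$ almost surely satisfies $A_{0,s}$. This is clear if $\tau>s$. Otherwise choose a rational $q\in(\sigma,\tau)$. Then $X$ satisfies $A_{0,q}$ because $q<\tau$, and $A_{q,s}$ because $q>\sigma$. This proves \eqref{eq:lower}.

Realise the squares of the $X^i$ as strong solutions of their stochastic differential equations. Let $M_s$ be the conditional probability of $A_{0,t}$ given the driving Brownian motion up to time $s$. For each $s<t$, almost surely
\[
M_s=1_{A_{0,s}}\Prob_{X_s}(A_{0,t-s})\in\set0\cup[c,1].
\]
Martingales of a Brownian filtration have continuous versions, and $M_0\ge c$. So $1_{A_{0,t}}=M_t\ge c$ almost surely. The event is thus sure at time $t$, and hence at all times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bessel}]
Let $\G\ne0$ be a subsystem. It is spatial, so it contains the only one-dimensional subsystem. Let $\HH^i$ be the tensor product with the $i$-th factor replaced by its unit; its random set is $Y_i$. Since $\E^{d_i}$ has index $0$, Proposition \ref{prop:commute} shows that $\G$ commutes with all $\HH^i$. Their projections generate a maximal abelian algebra, so $\G$ is a multiplicative event.

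We show by induction on $n$ that $Z^\G$ is the union of a deterministic, possibly empty, family of sets $Y_S$, all taken within $[0,1]$. The case $n=0$ is trivial. Regard $\G\wedge\HH^i$ as a nonzero subsystem of the product of the other $n-1$ factors. By induction, its random set $W_i$ there is such a union. By \eqref{eq:lattice},
\[
Z^\G\cup Y_i=W_i\cup Y_i .
\]
As $Y_i$ is null and independent of $W_i$, Lemma \ref{lem:dense} gives $W_i=\overline{W_i\setminus Y_i}\subseteq Z^\G$. With $W=\bigcup_iW_i$ we obtain
\[
W\subseteq Z^\G\subseteq\bigcap_i(W_i\cup Y_i)\subseteq W\cup Y .
\]
If some $Y_S$ occurs in $W$, then $Y\subseteq W$ and $Z^\G=W$. Otherwise $Z^\G\subseteq Y$, and Lemma \ref{lem:01} gives $Z^\G=Y$ or $Z^\G=\emptyset$. This completes the induction.

Adding to the family all supersets of its members and all $S\notin\Delta_{\max}$ does not change the union. So $\G=\G^\Delta$ for a subcomplex $\Delta$. Conversely, each $\G^\Delta$ is a nonzero subsystem. For $S\in\Delta_{\max}$, it contains the subsystem $\set{Y_i=\emptyset\text{ for all }i\notin S}$ if and only if $S\in\Delta$. Hence $\Delta\mapsto\G^\Delta$ is an order isomorphism.
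\end{proof}

\begin{corollary}\label{cor:square}
For every $d\in(0,2)$, the subsystems of $\E^d\otimes\E^d$ are
\[
0,\quad u\otimes u,\quad \E^d\otimes u,\quad u\otimes\E^d,\quad \E^d\Utimes\E^d,\quad \E^d\otimes\E^d .
\]
The last two coincide if and only if $d\ge1$.
\end{corollary}

\begin{remark}
For $d<1$ the longest chain has five members, as expected at the end of \cite{Lie14}. For $d\ge1$, the corollary contradicts the assertion in \cite[Theorem 9.4]{Lie14} that there is a continuum of subsystems. The argument there shows that any further subsystem would have to be spanned, over a set $Z$, by an exponential of the local time of $Z_2$, viewed as a function of the disjoint decomposition $Z=Z_1\cup Z_2$. It does not check that such a vector exists. A nonempty $Z$ has infinitely many decompositions and these exponentials are bounded away from zero, so they are not square summable.

It was also asked in \cite{Lie14} whether two distinct isomorphic subsystems force a family of such subsystems parametrised by the complex projective line. By Corollary \ref{cor:square} they do not.
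\end{remark}

According to \cite[Corollary 5.1]{Lie14}, a spatial product which differs from the tensor product is not isomorphic to it, provided its lattice of subsystems has finite depth. We close by showing that this proviso cannot simply be dropped.

\begin{example}
Let $\K$ be the tensor product of countably many copies of $\E^1$, formed with respect to their units. Reindexing gives a unit preserving isomorphism $\K\otimes\K\cong\K$. Since $\K$ is the join of the finite tensor powers and independent Brownian zero sets do not meet, also $\K\Utimes\K=\K\otimes\K$.

In $\E^{1/2}\otimes\K\otimes\K\otimes\K$, let $Y_0,Y_1,Y_2,Y_3$ be the random sets of the units of the four factors. The last three are pairwise disjoint, and each meets $Y_0$ with positive probability. Let $\E$ be the subsystem $\set{Y_0\cap Y_2=\emptyset}$ of the product of the first three factors, and let $\F$ be the last factor. Then
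\[
\E\otimes\F=\set{Y_0\cap Y_2=\emptyset},\qquad
\E\Utimes\F=\set{Y_0\cap(Y_2\cup Y_3)=\emptyset}.
\]
These subsystems are different. Merging the factors with sets $Y_1$ and $Y_3$ identifies the first with $\E$. Merging those with sets $Y_2$ and $Y_3$ identifies the second with $\E$. Hence $\E\Utimes\F\subsetneq\E\otimes\F$, while $\E\Utimes\F\cong\E\otimes\F$.
\end{example}

\end{document}
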